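\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathcal P}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\bh}{\bar h}
\newcommand{\inte}{\operatorname{int}}

\begin{document}

\title[The number of solutions to the Gaussian Minkowski problem]
{The exact number of solutions to the Gaussian Minkowski type problem for $C$-pseudo-cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it 2020 Math Subject Classifications}: 52A40, 52A38}

\begin{abstract}
The $L_p$ Gaussian Minkowski problem for $C$-pseudo-cones is solved without a normalizing factor for all $p\le1$ and all finite measures. On every ray of measures, a critical value separates two non-degenerate solutions from none, and at that value the solution is unique. This count is shown to fail for every $p>1$. The same count is obtained for the Gaussian Minkowski problem for convex bodies.
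\end{abstract}

\maketitle

\section{Introduction}

Minkowski's theorem determines which measures on the unit sphere are surface area measures of convex bodies, and shows that such a measure fixes the body up to translation. The same two questions have since been asked for many other geometric measures; see the survey \cite{HYZ}. For the standard Gaussian measure $\gamma=\gamma^n$ they were raised by Huang-Xi-Zhao \cite{HXZ}. Here homogeneity is lost, large measures admit no solution, and small ones may admit several.

A parallel theory for unbounded convex sets has been developed by Schneider \cite{S21,Spc,Sw,Swc} and others; see \cite{AYZ} for recent work. Let $C\subset\R^n$, $n\ge2$, be a pointed, $n$-dimensional closed convex cone with dual cone $C^\circ$, and put $\Omega=S^{n-1}\cap\inte C^\circ$. A \emph{$C$-pseudo-cone} is a nonempty closed convex set $K\subset C$ with $o\notin K$ and $K+C=K$. Let $\nu_K$ be its outer unit normal and $\bh_K=-h_K$ its absolute support function. Its \emph{$L_p$ Gaussian surface area measure} \cite{SHX,SH} is
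\[
S_p(K,\eta)=\frac1{(\sqrt{2\pi})^n}\int_{\nu_K^{-1}(\eta)}|\langle x,\nu_K(x)\rangle|^{1-p}e^{-|x|^2/2}\,d\mathcal H^{n-1}(x),\qquad\eta\subset\Omega .
\]
For $p=1$ this is the Gaussian surface area measure $S_{\gamma^n}(K,\cdot)$, and for $p=0$ it is the Gaussian cone measure $C_{\gamma^n}(K,\cdot)$.

\begin{problem}\label{prob}
Which nonzero finite Borel measures on $\Omega$ have the form $S_p(K,\cdot)$, and for how many $C$-pseudo-cones $K$?
\end{problem}

For $p=1$ and $p=0$, Shan-Hu-Xu \cite{SHX} proved that every such measure $\mu$ equals $cS_p(K,\cdot)$ for some $K$, with a factor $c$ that depends on $K$. They gave examples of non-existence and non-uniqueness for $c=1$. For $p=1$ they also proved uniqueness among sets of equal Gaussian volume in the class $\mathcal K(C,\omega)$ of pseudo-cones determined by a compact set $\omega\subset\Omega$. Shan-Hu \cite{SH} extended the normalized existence theorem to all $p\neq0$ and this uniqueness theorem to $0<p\le1$. The preprint of Wang-Xiang \cite{WX} states that for $p=1$ every nonzero finite measure is attained with $c=1$. That statement conflicts with the bound on atoms observed in \cite{SHX}, and it is not used here.

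The measure $S_p(K,\cdot)$ ignores the part of $\partial K$ with normals in $\partial\Omega$, so the following distinction is needed.

\begin{definition}
A $C$-pseudo-cone $K$ is \emph{non-degenerate} if $\nu_K(x)\in\Omega$ for $\mathcal H^{n-1}$-almost all $x\in\partial K\cap\inte C$.
\end{definition}

All members of $\mathcal K(C,\omega)$ are non-degenerate, and so is every $K$ with $h_K=0$ on $\partial\Omega$. Put $G(t)=t^p/p$ for $p\ne0$ and $G(t)=\log t$ for $p=0$. Given $\mu$, let $I$ be the open interval $\mu(\Omega)\,G((0,\infty))$, and define
\begin{gather*}
V(s)=\sup\Big\{\gamma(K):K\text{ a $C$-pseudo-cone},\ \int_\Omega G(\bh_K)\,d\mu\ge s\Big\},\qquad s\in I,\\
\lambda^*(\mu)=\sup_{s<s'}\frac{V(s)-V(s')}{s'-s}.
\end{gather*}
Our main result answers both parts of Problem \ref{prob} for $p\le1$.

\begin{theorem}\label{main}
Let $p\le1$ and let $\mu$ be a nonzero finite Borel measure on $\Omega$. Then $0<\lambda^*(\mu)<\infty$, and the following hold for the equation
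\begin{equation}\label{eq}
S_p(K,\cdot)=\lambda\mu .
\end{equation}
\begin{enumerate}
\item If $\lambda>\lambda^*(\mu)$, no $C$-pseudo-cone is a solution.
\item If $\lambda=\lambda^*(\mu)$, exactly one $C$-pseudo-cone is a solution, and it is non-degenerate.
\item If $0<\lambda<\lambda^*(\mu)$, there are exactly two non-degenerate solutions and uncountably many degenerate ones. One of the non-degenerate solutions contains all other solutions.
\end{enumerate}
In particular, $\mu$ is an $L_p$ Gaussian surface area measure if and only if $\lambda^*(\mu)\ge1$.
\end{theorem}

The normalized theorems of \cite{SHX,SH} take the following form, in which the solution is unique and its volume can be prescribed.

\begin{theorem}\label{norm}
Let $p\le1$ and let $\mu$ be a nonzero finite Borel measure on $\Omega$.
\begin{enumerate}
\item Exactly one non-degenerate $C$-pseudo-cone $K$ satisfies $S_p(K,\cdot)=\gamma(K)\mu$.
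\item For each $v\in(0,\gamma(C))$, exactly one non-degenerate $C$-pseudo-cone $K$ has $\gamma(K)=v$ and $S_p(K,\cdot)$ proportional to $\mu$.
\end{enumerate}
\end{theorem}

The threshold $\lambda^*(\mu)$ is given by a variational formula and not in closed form. For $p=1$ there is an explicit sufficient condition.

\begin{theorem}\label{mass}
Every nonzero Borel measure $\mu$ on $\Omega$ with $\mu(\Omega)\le\gamma(C)/\sqrt{2\pi}$ is the Gaussian surface area measure of a $C$-pseudo-cone. No constant larger than $1/\sqrt{2\pi}$ works for all $n$ and $C$.
\end{theorem}

The range of $p$ in Theorems \ref{main} and \ref{norm} cannot be enlarged.

\begin{theorem}\label{sharp}
Let $p>1$ and $C=[0,\infty)^n$. There are three distinct non-degenerate $C$-pseudo-cones with the same $L_p$ Gaussian surface area measure. Two of them have the same Gaussian volume.
\end{theorem}

The method also applies to convex bodies. For these, uniqueness is known among bodies of Gaussian volume at least $1/2$ \cite{HXZ}, existence is known for measures of small mass \cite{HXZ,FLX}, and the solutions have been classified for constant densities (see \cite{CHLZ,IM}). Below, a convex body need not contain the origin.

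\begin{theorem}\label{bodies}
Let $\mu$ be a finite Borel measure on $S^{n-1}$ that is not concentrated on a closed hemisphere. There is $\lambda^*\in(0,\infty)$ such that the number of convex bodies $K$ with $S_{\gamma^n}(K,\cdot)=\lambda\mu$ is two for $0<\lambda<\lambda^*$, one for $\lambda=\lambda^*$, and zero for $\lambda>\lambda^*$. If $\mu$ is even, all solutions are origin-symmetric.
\end{theorem}

Two kinds of log-concavity enter the proofs. That of the Gaussian volume, used for uniqueness as in \cite{HXZ,SHX}, places all non-degenerate solutions on one curve. That of the Gaussian surface area \emph{measure} (Theorem \ref{lc}) shows that $\lambda$ turns exactly once along this curve. Theorem \ref{lc} is a weighted relative of the mixed Monge-Amp\`ere inequalities of Dinew \cite{Dinew} and Le \cite{Le}. The use of subsolutions is modelled on Gelfand type problems \cite{CR}, and non-degeneracy plays the role that essential continuity plays for moment measures \cite{CK}.

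\section{Preliminaries}

For standard facts on convex sets we refer to \cite{Sbook}. We write $B$ for the unit ball, $|\mu|$ for the total mass of $\mu$, and $\varphi,\Phi$ for the standard normal density and distribution function. Let $\PP$ consist of $C$ and all $C$-pseudo-cones. It is closed under Minkowski convex combinations, because $C$ is pointed. For $K\in\PP$ put $r(K)=\operatorname{dist}(o,K)$.

The function $\bh_K$ is upper semicontinuous on $\Ob=S^{n-1}\cap C^\circ$, and $0\le\bh_K\le r(K)$. Its restriction to $\Omega$ is continuous, determines $K$, and is positive if $K\ne C$. For a bounded function $h$ on $\Ob$, the \emph{Wulff shape} is
\[
[h]=\{x:\langle x,u\rangle\le-h(u)\text{ for all }u\in\Ob\}.
\]
We have $K=[\bh_K]$. If $h\ge0$, then $[h]\in\PP$ and $\bh_{[h]}\ge h$. For compact $\omega\subset\Omega$ let $K^{(\omega)}=[1_\omega\bh_K]$; the pseudo-cones of this form make up $\mathcal K(C,\omega)$.

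Let $\Sigma_K$ be the measure on $\Ob$ that assigns to $\eta$ the Gaussian area of the union of the faces $F(K,u)$, $u\in\eta$. Let $S_K$ be its restriction to $\Omega$, so that $S_p(K,\cdot)=\bh_K^{1-p}S_K$. At a regular boundary point $x$ of $K$, the number $\bh_K(\nu_K(x))$ is positive if $x\in\inte C$ and zero if $x\in\partial C$. Hence
\begin{equation}\label{nd}
K\text{ is non-degenerate}\iff\int_{\partial\Omega}\bh_K\,d\Sigma_K=0 .
\end{equation}
In this case $S_K\neq0$. A convex set $K$ at distance $r$ from $o$ lies in a halfspace at that distance, and $\partial K\cap\rho B$ has area at most that of $\partial(\rho B)$. Therefore
\begin{equation}\label{decay}
\gamma(K)\le e^{-r(K)^2/2},\qquad|\Sigma_K|\le c_ne^{-r(K)^2/4}.
\end{equation}

Fix a unit vector $e\in\inte C$, and put $a(u)=-\langle e,u\rangle$ and $a_0=\min_{\Ob}a>0$. Then $[h]$ is the epigraph in direction $e$ of the convex Lipschitz function
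\[
g_h(y)=\sup_{u\in\Ob}\frac{\langle y,u\rangle+h(u)}{a(u)},\qquad y\in e^\perp .
\]
For $h=\bh_K$ we write $g_K$. In that case the supremum is attained precisely at the outer normals at $y+g_K(y)e$. For almost all $y$ there is only one, denoted by $N_K(y)$. Thus
\begin{equation}\label{graph}
\gamma([h])=\int_{e^\perp}(1-\Phi(g_h))\,d\gamma^{n-1},\qquad
\int_{\Ob}f\,d\Sigma_K=\int_{e^\perp}\frac{f(N_K)}{a(N_K)}\,\varphi(g_K)\,d\gamma^{n-1}.
\end{equation}
We write $K_j\to K$ if $g_{K_j}\to g_K$ locally uniformly. The next lemma is a version of Schneider's selection theorem \cite{Spc}.

\begin{lemma}\label{comp}
The set $\{K\in\PP:r(K)\le R\}$ is sequentially compact. If $K_j\to K$, then $\gamma(K_j)\to\gamma(K)$ and $\Sigma_{K_j}\to\Sigma_K$ weakly. Moreover $\limsup\bh_{K_j}\le\bh_K$ on $\Ob$, and $\bh_{K_j}\to\bh_K$ locally uniformly on $\Omega$.
\end{lemma}

\begin{proof}
The functions $g_K$ are $1/a_0$-Lipschitz and satisfy $g_C\le g_K\le g_C+r(K)/a_0$, so the Arzel\`a-Ascoli theorem applies. Gradients of convergent convex functions converge almost everywhere, so \eqref{graph} gives the convergence of $\gamma$ and $\Sigma$. Each point of $K$ is a limit of points of $K_j$, which gives the upper bound for $\bh_{K_j}$. For $u$ in a compact subset of $\Omega$, the faces $F(K_j,u)$ stay in a fixed bounded set, which gives the last assertion.
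\end{proof}

If $K\subset M$ and $\bh_K(u)=\bh_M(u)$, then $F(K,u)\subset F(M,u)$. Consequently
\begin{equation}\label{contact}
K\subset M\quad\Longrightarrow\quad S_p(M,\cdot)\ge S_p(K,\cdot)\ \text{ on }\{u\in\Omega:\bh_M(u)=\bh_K(u)\}.
\end{equation}

\section{Gaussian surface area measure}

We need the variational formula of \cite{SHX} for all members of $\PP$ and for some discontinuous directions.

\begin{lemma}\label{var}
Let $K\in\PP$ and $\psi=f+b\bh_K$, where $f$ is bounded and upper semicontinuous on $\Ob$ and $b$ is continuous on $\Ob$. As $t\to0^+$, the quotient $(g_{\bh_K+t\psi}-g_K)/t$ tends boundedly to $(\psi/a)(N_K)$ almost everywhere, and
\[
\frac d{dt}\Big|_{t=0^+}\gamma([\bh_K+t\psi])=-\int_{\Ob}\psi\,d\Sigma_K .
\]
\end{lemma}

\begin{proof}
Fix $y$ with a unique normal $u=N_K(y)$. For small $t>0$ the function $\bh_K+t\psi$ is upper semicontinuous, so the supremum defining $g_{\bh_K+t\psi}(y)$ is attained at some $u_t$. Then
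\[
\frac{\psi(u)}{a(u)}\le\frac{g_{\bh_K+t\psi}(y)-g_K(y)}t\le\frac{\psi(u_t)}{a(u_t)} .
\]
Since $\psi$ is bounded, $(\langle y,u_t\rangle+\bh_K(u_t))/a(u_t)\to g_K(y)$. Upper semicontinuity and the uniqueness of $u$ give $u_t\to u$, and then $\bh_K(u_t)\to\bh_K(u)$. Hence $\limsup\psi(u_t)\le\psi(u)$, and the first claim follows. The second follows from \eqref{graph} by dominated convergence.
\end{proof}

This yields a Minkowski type inequality, proved in \cite{SHX} for $\mathcal K(C,\omega)$.

\begin{lemma}\label{mink}
Let $K$ be a non-degenerate $C$-pseudo-cone and let $L\in\PP$, $L\ne K$. Then
\[
\log\gamma(L)-\log\gamma(K)<\frac1{\gamma(K)}\int_\Omega(\bh_K-\bh_L)\,dS_K .
\]
\end{lemma}

\begin{proof}
By the Pr\'ekopa-Leindler inequality, $t\mapsto\log\gamma((1-t)K+tL)$ is concave. It is not affine. Indeed, equality in that inequality forces $1_Ke^{-|x|^2/2}$ to be a multiple of a translate of $1_Le^{-|x|^2/2}$ \cite{Dubuc}, and so $K=L$. The left side is therefore smaller than the derivative at $0^+$. By Lemma \ref{var} this derivative is $\gamma(K)^{-1}\int_{\Ob}(\bh_K-\bh_L)\,d\Sigma_K$. The integral over $\partial\Omega$ is nonpositive by \eqref{nd}.
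\end{proof}

\section{The normalized Gaussian Minkowski problem}\label{secnorm}

From now until the end of Section \ref{secuni}, $p\le1$ and $\mu$ is a nonzero finite Borel measure on $\Omega$. With $G(0)=G(0^+)$, define on $\PP$
\[
J(K)=\int_\Omega G(\bh_K)\,d\mu\le|\mu|\,G(r(K)),\qquad F_\mu(K)=\log\gamma(K)+J(K).
\]
For $p=0$, $F_\mu$ is the logarithm of the functional used in \cite{SHX}. By Fatou's lemma, $J$ is upper semicontinuous. Also $J(te+C)$ is finite for $t>0$, because $\bh_{te+C}=ta$.

We call a $C$-pseudo-cone $L$ a \emph{$\lambda$-subsolution} if $S_p(L,\cdot)\ge\lambda\mu$, where $\lambda>0$. In this case
\begin{equation}\label{integ}
\int_\Omega\bh_L^{p-1}\,d\mu\le|S_L|/\lambda<\infty\qquad\text{and}\qquad J(L)>-\infty .
\end{equation}
The second claim follows from the first, since $G(t)\ge G(r)-rt^{p-1}$ for $0<t\le r$ by concavity.

Two facts will be used several times. First, let $K\neq C$ with $J(K)$ finite, let $b$ be continuous on $\Ob$, and put $K^t=[(1+tb)\bh_K]$. Lemma \ref{var} and the inequality $\bh_{K^t}\ge(1+tb)\bh_K$ give, as $t\to0^+$,
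\begin{equation}\label{EL}
\begin{aligned}
\gamma(K^t)&=\gamma(K)-t\int_{\Ob}b\,\bh_K\,d\Sigma_K+o(t),\\
J(K^t)&\ge J(K)+t\int_\Omega b\,\bh_K^p\,d\mu+o(t).
\end{aligned}
\end{equation}
Second, $J(C)=-\infty$ if $p\le0$. If $0<p\le1$ and $M=C\cap\{\langle x,u\rangle\le-t\}$ with $u\in\Omega$ and $t>0$, then
\begin{equation}\label{notC}
\gamma(C)-\gamma(\varepsilon M)=O(\varepsilon^n),\qquad J(\varepsilon M)-J(C)=\varepsilon^pJ(M)>0 .
\end{equation}

\begin{lemma}\label{max}
The functional $F_\mu$ has a unique maximizer $K(\mu)$ in $\PP$. It is the only non-degenerate $C$-pseudo-cone $K$ with $S_p(K,\cdot)=\gamma(K)\mu$.
\end{lemma}

\begin{proof}
By \eqref{decay},
\begin{equation}\label{coer}
F_\mu(K)\le-r(K)^2/2+|\mu|\,G(r(K)).
\end{equation}
So a maximizer $K$ exists by Lemma \ref{comp}. We have $K\ne C$ by \eqref{notC} and the sentence before it, since $p<n$. Applying \eqref{EL} to $\pm b$ gives $\bh_K\Sigma_K=\gamma(K)\bh_K^p\mu$ on $\Ob$. By \eqref{nd}, $K$ is a non-degenerate solution.

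Conversely, let $K$ be a non-degenerate solution and let $L\ne K$. By Lemma \ref{mink}, \eqref{integ} and the concavity of $G$,
\[
\log\gamma(L)-\log\gamma(K)<\int_\Omega(\bh_K-\bh_L)\,G'(\bh_K)\,d\mu\le J(K)-J(L).
\]
Thus $K$ is the unique maximizer.
\end{proof}

\begin{lemma}\label{cont}
\begin{enumerate}
\item There is $m_0=m_0(C,p)>0$ such that $\gamma(K(\mu))\ge m_0$ whenever $|\mu|\le1$.
\item We have $K(\mu_j)\to K(\mu)$ if $\mu_j=c_j\mu$ with $c_j\to1$. The same holds if $p=1$ and $\mu_j\to\mu$ weakly on a compact set $\omega\subset\Omega$ that supports all these measures.
\end{enumerate}
\end{lemma}

\begin{proof}
Comparing \eqref{coer} with $F_\mu(e+C)$ bounds $r(K(\mu))$ in terms of an upper bound for $|\mu|$. This gives (1) by Lemma \ref{comp}. In (2), every subsequential limit $K$ of $K(\mu_j)$ satisfies
\[
F_\mu(K)\ge\liminf F_{\mu_j}(K(\mu_j))\ge\lim F_{\mu_j}(K(\mu))=F_\mu(K(\mu)),
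\]
so $K=K(\mu)$.
\end{proof}

We can now describe all non-degenerate solutions on the ray through $\mu$.

\begin{lemma}\label{curve}
The function $V$ is a $C^1$ bijection from $I$ onto $(0,\gamma(C))$. The function $\Lambda=-V'$ is positive and tends to $0$ at both ends of $I$. The non-degenerate $C$-pseudo-cones whose measure $S_p$ is proportional to $\mu$ form a family $(K_s)_{s\in I}$ with
\[
J(K_s)=s,\qquad\gamma(K_s)=V(s),\qquad S_p(K_s,\cdot)=\Lambda(s)\mu .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{max}, the sets in question are the $K(c\mu)$, $c>0$, and these are distinct. Put $v(c)=\gamma(K(c\mu))$ and $s(c)=J(K(c\mu))$. For all $L\in\PP$,
\begin{equation}\label{opt}
\log v(c)+c\,s(c)\ge\log\gamma(L)+c\,J(L),
\end{equation}
with equality only for $L=K(c\mu)$. Hence $V(s(c))=v(c)$, and for $c<c'$,
\[
c\,(s(c')-s(c))<\log v(c)-\log v(c')<c'(s(c')-s(c)).
\]
So $s$ is strictly increasing and $v$ is strictly decreasing. Since $v$ is continuous by Lemma \ref{cont}, so is $s$. The same inequalities give $(\log V)'(s(c))=-c$. Thus $\Lambda(s(c))=c\,v(c)$, which is the factor of proportionality.

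Take $L=te+C$ in \eqref{opt}. Letting $c\to0$ and then $t\to0$ gives $v(c)\to\gamma(C)$. Hence $r(K(c\mu))\to0$ and $s(c)\to\inf I$, and clearly $c\,v(c)\to0$. Letting $c\to\infty$ and then $t\to\infty$ gives $s(c)\to\sup I$. Hence $r=r(K(c\mu))\to\infty$. By \eqref{decay}, $v(c)\to0$ and $c\,v(c)|\mu|\le c_nr^{1-p}e^{-r^2/4}\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{norm}]
Part (1) is Lemma \ref{max}, and part (2) follows from Lemma \ref{curve}.
\end{proof}

\begin{remark}
If $\mu$ is supported on a compact set $\omega\subset\Omega$, then $K_s^{(\omega)}$ contains $K_s$ and has the same value of $J$. Hence $K_s=K_s^{(\omega)}\in\mathcal K(C,\omega)$.
\end{remark}

\section{Log-concavity of the Gaussian surface area measure}

\begin{theorem}\label{lc}
Let $L_0,L_1$ be $C$-pseudo-cones with $S_p(L_i,\cdot)\ge f_i\mu$, where $f_0,f_1\ge0$ are Borel functions. For $0<t<1$ put $L_t=(1-t)L_0+tL_1$. Then
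\[
S_p(L_t,\cdot)\ge\exp\Big(\frac{t(1-t)}2(\bh_{L_0}-\bh_{L_1})^2\Big)f_0^{1-t}f_1^t\,\mu .
\]
\end{theorem}

\begin{proof}
Since $p\le1$ and $\bh_{L_t}\ge\bh_{L_0}^{1-t}\bh_{L_1}^t$, it suffices to treat $p=1$. Put $T_K=e^{\bh_K^2/2}S_K$ and $k_i=e^{\bh_{L_i}^2/2}f_i$. The assertion is then that $T_{L_i}\ge k_i\mu$ for $i=0,1$ implies
\begin{equation}\label{T}
\int\chi\,dT_{L_t}\ge\int\chi\,k_0^{1-t}k_1^t\,d\mu\qquad\text{for all }0\le\chi\in C_c(\Omega).
\end{equation}

For $u\in\Omega$, the number $\sqrt{2\pi}\,T_K(\{u\})$ is the $(n-1)$-dimensional Gaussian measure of the projection of $F(K,u)$ to $u^\perp$. Faces add under Minkowski addition. So the Pr\'ekopa-Leindler inequality gives, for all $P_0,P_1\in\PP$,
\begin{equation}\label{atom}
T_{(1-t)P_0+tP_1}(\{u\})\ge T_{P_0}(\{u\})^{1-t}\,T_{P_1}(\{u\})^t .
\end{equation}

Fix $\chi$ and a compact set $\omega\subset\Omega$ whose interior contains the support of $\chi$. Replacing $L_i$ by $L_i^{(\omega)}$ does not change the support functions of $L_0,L_1,L_t$ on $\omega$. Faces are subdifferentials of support functions, so the three measures do not change on $\inte\omega$. After restricting $\mu$ to $\inte\omega$, we may thus assume $L_i\in\mathcal K(C,\omega)$. Then $L_i$ is non-degenerate and $\mu_i=S_{L_i}/\gamma(L_i)$ is supported on $\omega$. By Lemma \ref{max} with $p=1$, $L_i=K(\mu_i)$.

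Choose Borel maps $\pi_j:\omega\to\omega$ with finite range and $|\pi_j(u)-u|\le1/j$. Let $L_i^j=K((\pi_j)_\#\mu_i)$ and $L_t^j=(1-t)L_0^j+tL_1^j$. By Lemma \ref{cont}, $L_i^j\to L_i$. Hence $L_t^j\to L_t$, since every subsequential limit has the support function of $L_t$ on $\Omega$. For $u$ in the range of $\pi_j$ and $\eta=\pi_j^{-1}(u)$ we have
\[
S_{L_i^j}(\{u\})=\frac{\gamma(L_i^j)}{\gamma(L_i)}S_{L_i}(\eta).
\]
The support functions converge uniformly on $\omega$ and are uniformly continuous there. So $T_{L_i^j}(\{u\})\ge(1-\varepsilon_j)T_{L_i}(\eta)$, where $\varepsilon_j\to0$ does not depend on $u$. By \eqref{atom} and H\"older's inequality,
\[
T_{L_t^j}(\{u\})\ge(1-\varepsilon_j)\int_\eta k_0^{1-t}k_1^t\,d\mu .
\]
Multiply by $\chi(u)$, sum over $u$, and let $j\to\infty$. Lemma \ref{comp} gives \eqref{T}.
\end{proof}

\section{Gaussian Minkowski problem for non-degenerate $C$-pseudo-cones}

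By Lemma \ref{curve}, $\lambda^*(\mu)=\max\Lambda\in(0,\infty)$, and the non-degenerate solutions to \eqref{eq} correspond to the roots of $\Lambda(s)=\lambda$. We show that $\Lambda$ is strictly unimodal. Put
\[
E_\lambda(K)=\gamma(K)+\lambda J(K).
\]

\begin{lemma}\label{key}
Let $s\in I$, and suppose that some $\Lambda(s)$-subsolution $L$ is not contained in $K_s$. Then there are $s'<s$, arbitrarily close to $s$, with $\Lambda(s')>\Lambda(s)$.
\end{lemma}

\begin{proof}
Put $\lambda=\Lambda(s)$ and $K=K_s$, and let $M$ be the closed convex hull of $K\cup L$. Then $\bh_M=\min(\bh_K,\bh_L)$, so $M$ is a $\lambda$-subsolution by \eqref{contact}. Since $\gamma(M)>V(s)$, we have $J(M)<s$. Hence $w=\bh_K-\bh_M\ge0$ is positive on a set of positive $\mu$-measure.

Let $M_t=(1-t)K+tM$ and $h_t=\bh_{M_t}=\bh_K-tw$. The function $\gamma(M_t)$ is continuous on $[0,1)$. For $0<t<1$, apply Lemma \ref{var} at $M_t$ with $\psi=(\bh_M-h_t)/(1-t)=-w$. By Theorem \ref{lc}, the right derivative satisfies
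\[
\frac{d}{dt^+}\gamma(M_t)=\int_{\Ob}w\,d\Sigma_{M_t}\ge\lambda\int_\Omega w\,h_t^{p-1}e^{t(1-t)w^2/2}\,d\mu>\lambda\int_\Omega w\,h_t^{p-1}\,d\mu .
\]
The last expression equals $-\lambda\frac d{dt}J(M_t)$. Differentiation under the integral is justified by $h_t^{p-1}\le\bh_M^{p-1}$ and \eqref{integ}. Therefore $E_\lambda(M_t)>E_\lambda(K)$ for $0<t<1$.

The numbers $s_t=J(M_t)$ are smaller than $s$ and tend to $s$ as $t\to0$. For small $t$,
\[
V(s_t)+\lambda s_t\ge E_\lambda(M_t)>V(s)+\lambda s .
\]
The mean value theorem gives $s'\in(s_t,s)$ with $\Lambda(s')>\lambda$.
\end{proof}

\begin{theorem}\label{uni}
There is $s^*\in I$ such that $\Lambda$ is strictly increasing for $s\le s^*$ and strictly decreasing for $s\ge s^*$. For $s\le s^*$, the set $K_s$ contains every $\Lambda(s)$-subsolution.
\end{theorem}

\begin{proof}
Let $s^*$ be a maximum point of $\Lambda$. If $s_1<s_2$ and $\Lambda(s_1)\ge\Lambda(s_2)$, then $K_{s_1}$ is a $\Lambda(s_2)$-subsolution of larger volume than $K_{s_2}$. So Lemma \ref{key} gives:
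\begin{itemize}
\item[($*$)] if $s_1<s_2$ and $\Lambda(s_1)\ge\Lambda(s_2)$, then $\Lambda$ exceeds $\Lambda(s_2)$ somewhere in every left neighborhood of $s_2$.
\end{itemize}

Suppose $s_1<s_2\le s^*$ and $\Lambda(s_1)\ge\Lambda(s_2)$. By ($*$) we may change $s_1$ so that $\Lambda(s_1)>\Lambda(s_2)$. Let $s_3$ be the first point of $(s_2,s^*]$ with $\Lambda(s_3)=\Lambda(s_1)$. Then $\Lambda<\Lambda(s_3)$ on $[s_2,s_3)$, which contradicts ($*$) for the pair $s_1,s_3$. So $\Lambda$ is strictly increasing up to $s^*$.

Now let $s^*\le s_1<s_2$. By ($*$) for the pair $s^*,s$, no $s\in(s_1,s_2]$ maximizes $\Lambda$ over $[s_1,s_2]$. Hence $\Lambda(s_1)>\Lambda(s_2)$. The last assertion follows from Lemma \ref{key}.
\end{proof}

\section{Uniqueness results for arbitrary $C$-pseudo-cones}\label{secuni}

We first show that degenerate sets produce no new measures.

\begin{lemma}\label{sub}
If a $\lambda$-subsolution exists, then $\lambda\le\lambda^*(\mu)$.
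\end{lemma}

\begin{proof}
Let $L$ be a $\lambda$-subsolution, and let $K$ maximize $E_\lambda$ on the compact set $\{K\in\PP:K\supset L\}$. By \eqref{integ}, $J(K)$ is finite. We have $K\ne C$, by \eqref{notC} with $t=\bh_L(u)$ when $p>0$. Every continuous $b\le0$ is admissible in \eqref{EL}, so $\bh_K\Sigma_K\le\lambda\bh_K^p\mu$. Thus $K$ is non-degenerate and $S_p(K,\cdot)\le\lambda\mu$.

The reverse inequality holds on the open set $U=\{u\in\Omega:\bh_K(u)<\bh_L(u)\}$, because every $b\in C_c(U)$ is admissible. It holds on $\Omega\setminus U$ by \eqref{contact}. So $K$ is a non-degenerate solution to \eqref{eq}, and $\lambda\le\max\Lambda$.
\end{proof}

\begin{lemma}\label{many}
If $0<\lambda<\lambda^*(\mu)$, then \eqref{eq} has uncountably many degenerate solutions.
\end{lemma}

\begin{proof}
Take $s<s^*$ with $\Lambda(s)=\lambda$. Since $\Lambda>\lambda$ on $(s,s^*)$, we have $E_\lambda(K_s)>E^*:=V(s^*)+\lambda s^*$. The set $\mathcal U=\{K\in\PP:\gamma(K)\ge V(s^*)\}$ is compact, and $r\le R$ on it for some $R$. If $\gamma(K)=V(s^*)$, then $J(K)\le s^*$, so $E_\lambda(K)\le E^*$.

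Fix $u_0\in\partial\Omega$. For small $t>0$, the set $M=K_s+te$ satisfies $M\in\mathcal U$, $E_\lambda(M)>E^*$ and $\bh_M(u_0)>0$. Hence, for all small $\varepsilon>0$,
\[
E_\lambda(M)+\varepsilon\log\bh_M(u_0)>E^*+\varepsilon\log R .
\]
The upper semicontinuous functional $E_\lambda(K)+\varepsilon\log\bh_K(u_0)$ therefore attains its maximum over $\mathcal U$ at some $K\neq C$ with $\gamma(K)>V(s^*)$. All continuous $b$ are admissible in \eqref{EL}, and $\log\bh_{K^t}(u_0)\ge\log\bh_K(u_0)+\log(1+tb(u_0))$. It follows that
\[
\bh_K\Sigma_K=\lambda\bh_K^p\mu+\varepsilon\delta_{u_0}.
\]
So $K$ is a degenerate solution, and different values of $\varepsilon$ give different solutions.
\end{proof}

The critical case requires a strong maximum principle. The lower bound in Step 2 below is in the spirit of the stability estimates for optimal transport potentials in \cite{DM}.

\begin{lemma}\label{smp}
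Let $L\subset K$ be $C$-pseudo-cones, with $K$ non-degenerate and $S_p(L,\cdot)\ge S_p(K,\cdot)$. If $S_K(\{\bh_L=\bh_K\})>0$, then $L=K$.
\end{lemma}

\begin{proof}
For $x\in\inte C$ let
\[
\varrho_K(x)=\min\{t:tx\in K\}=\max_{u\in\Ob}\frac{\bh_K(u)}{|\langle x,u\rangle|}.
\]
The functions $q_0=\log\varrho_K$ and $q_1=\log\varrho_L$ are convex, and $q_0\le q_1$. For almost all $x$ the maxima for $K$ and $L$ are attained at unique points $\alpha_0(x)$ and $\alpha_1(x)$; these are the radial Gauss maps. Put $\zeta=\log(\bh_L/\bh_K)\ge0$, with $\zeta=\infty$ where $\bh_K=0$, and put $\zeta_i=\zeta\circ\alpha_i$. The maximum formula gives
\begin{equation}\label{sandwich}
\zeta_0\le q_1-q_0\le\zeta_1 .
\end{equation}
For $\tau>0$ let $Z_\tau=\min(\zeta_1,\tau)-\min(\zeta_0,\tau)\ge0$.

\emph{Step 1: an upper bound.} On $S^{n-1}\cap\inte C$ consider the finite measure
\[
d\sigma=(2\pi)^{-n/2}\varrho_K^ne^{-\varrho_K^2/2}\,dv,
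\]
and let $\sigma_L$ be the corresponding measure for $L$. Polar coordinates (see \cite[Lemma 4]{Swc}) give $\bh_K\Sigma_K=(\alpha_0)_\#\sigma$ and $\bh_L\Sigma_L=(\alpha_1)_\#\sigma_L$. By \eqref{sandwich}, $e^{-n\zeta_1}\sigma_L\le\sigma$. By the hypothesis and \eqref{nd}, $\bh_L\Sigma_L\ge e^{p\zeta}\,\bh_K\Sigma_K$ on $\{\zeta<\infty\}$. Integrating $e^{-n\zeta}1_{\{\zeta\le\tau\}}$ for $\tau\ge0$, we obtain
\[
\sigma(\zeta_1\le\tau)\ge\int_{\{\zeta_0\le\tau\}}e^{-(n-p)\zeta_0}\,d\sigma .
\]
For $\tau=0$ this gives $\sigma(\zeta_1=0)\ge\sigma(\zeta_0=0)>0$. Hence the cone $X=\{q_0=q_1\}$ has positive Lebesgue measure. For $\tau\to0^+$ it gives
\[
\sigma(\zeta_0\le\tau<\zeta_1)\le(n-p)\,\tau\,\sigma(0<\zeta_0\le\tau)=o(\tau).
\]
Therefore
\begin{equation}\label{upper}
\int Z_\tau\,d\sigma=\int_0^\tau\sigma(\zeta_0\le t<\zeta_1)\,dt=o(\tau^2).
\end{equation}

\emph{Step 2: a lower bound.} Suppose $L\ne K$. Choose a density point $x_0\in\inte C$ of $X$ and a point $x_0+d\in\inte C$ where $q_1>q_0$. Let $X'$ be the part of $X$ in a small ball around $x_0$. There are $\delta,\ell>0$ and a compact set $Q\subset\inte C$ with the following properties for all $x\in X'$. The segment $[x,x+d]$ lies in $Q$. The convex functions $f_i(\theta)=q_i(x+\theta d)$ are $\ell$-Lipschitz on $[0,1]$. Finally, $f_1(0)=f_0(0)$ and $f_1(1)\ge f_0(1)+\delta$.

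Let $f_i^*(\xi)=\max_{\theta\in[0,1]}(\xi\theta-f_i(\theta))$ and $z=f_0^*-f_1^*$. Then $z(-\ell)=0$ and $z(\ell)\ge\delta$. We claim that for almost all $(x,\theta)$,
\begin{equation}\label{line}
z(f_1'(\theta))\le\zeta_1(x+\theta d),\qquad z(f_0'(\theta))\ge\zeta_0(x+\theta d).
\end{equation}
Let $u=\alpha_1(x+\theta d)$ and $\xi=f_1'(\theta)$. The convex function $\theta'\mapsto\log\bh_L(u)-\log|\langle x+\theta'd,u\rangle|$ touches $f_1$ from below at $\theta$. So it lies above the tangent line $\xi\theta'-f_1^*(\xi)$. Subtracting $\zeta(u)$ gives $f_0(\theta')\ge\xi\theta'-f_1^*(\xi)-\zeta(u)$, that is, $z(\xi)\le\zeta(u)$. With $u=\alpha_0(x+\theta d)$ and $\xi=f_0'(\theta)$, the same argument gives $f_1(\theta')\ge\xi\theta'-f_0^*(\xi)+\zeta(u)$, that is, $z(\xi)\ge\zeta(u)$. This proves \eqref{line}.

For $0<\tau<\delta$ let $H=\min(z,\tau)$. For almost all $\xi$, the set $\{\theta:f_i'(\theta)<\xi\}$ has length $(f_i^*)'(\xi)$. Hence
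\[
\int_0^1H(f_i')\,d\theta=H(\ell)-\int_{-\ell}^\ell H'\,(f_i^*)'\,d\xi .
\]
By \eqref{line} and the Cauchy-Schwarz inequality, for almost all $x\in X'$,
\[
\int_0^1Z_\tau(x+\theta d)\,d\theta\ge\int_{-\ell}^\ell H'z'\,d\xi=\int_{-\ell}^\ell(H')^2\,d\xi\ge\frac{\tau^2}{2\ell}.
\]
Integration over $X'$ gives $\int_QZ_\tau\,dx\ge\mathcal H^n(X')\,\tau^2/(2\ell)$. But $Z_\tau$ is homogeneous of degree $0$, and the density of $\sigma$ is bounded below on the radial image of $Q$. This contradicts \eqref{upper}.
\end{proof}

\begin{lemma}\label{crit}
The only $\lambda^*(\mu)$-subsolution is $K_{s^*}$.
\end{lemma}

\begin{proof}
After rescaling $\mu$ we may assume $\lambda^*(\mu)=1$. Let $L\ne K_{s^*}$ be a $1$-subsolution. Then $L\subset K_{s^*}$ by Theorem \ref{uni}, and $w=\bh_L-\bh_{K_{s^*}}$ is positive $\mu$-almost everywhere by Lemma \ref{smp}. By Theorem \ref{lc}, the set $M=(K_{s^*}+L)/2$ satisfies $S_p(M,\cdot)\ge e^{w^2/8}\mu$.

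Let $m_0$ be as in Lemma \ref{cont}. Choose $\delta>0$ such that $\eta=\{w^2/8<\delta\}$ has $\mu(\eta)\le m_0/4$. Put $f=2/m_0$ on $\eta$ and $f=1/(2|\mu|)$ elsewhere. Then $|f\mu|\le1$, so $P=K(f\mu)$ satisfies $S_p(P,\cdot)\ge m_0f\mu$. By Theorem \ref{lc}, the measure $S_p((1-t)M+tP,\cdot)$ is at least
\[
2^t\mu\ \text{ on }\eta,\qquad e^{(1-t)\delta}\Big(\frac{m_0}{2|\mu|}\Big)^t\mu\ \text{ on }\Omega\setminus\eta .
\]
For small $t>0$ both constants exceed $1$. This contradicts Lemma \ref{sub}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have seen that $\lambda^*(\mu)=\max\Lambda\in(0,\infty)$. Part (1) follows from Lemma \ref{sub}, and part (2) from Lemma \ref{crit}. If $0<\lambda<\lambda^*(\mu)$, then Lemma \ref{curve} and Theorem \ref{uni} show that $\Lambda(s)=\lambda$ has exactly two roots $s_1<s^*<s_2$, and that $K_{s_1}$ contains every solution. Together with Lemma \ref{many}, this proves (3).
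\end{proof}

\begin{remark}
By Lemma \ref{sub}, every nonzero measure dominated by an $L_p$ Gaussian surface area measure is again one. By Theorem \ref{lc}, so is every nonzero weighted geometric mean of two such measures.
\end{remark}

\section{A mass criterion and the range of $p$}

Let $\gamma_C=\gamma(\cdot\cap C)/\gamma(C)$. We use the Bakry-Ledoux isoperimetric inequality \cite{BL}, in the form given in \cite{Bobkov} for probability measures with a log-concave density relative to $\gamma$. For every Borel set $A\subset C$, it states that
\[
\liminf_{t\to0^+}\frac{\gamma_C(A+tB)-\gamma_C(A)}t\ge\varphi\big(\Phi^{-1}(\gamma_C(A))\big).
\]

\begin{proof}[Proof of Theorem \ref{mass}]
Take $p=1$ and $K=K_s$ with $V(s)=\gamma(C)/2$. The set $(K+tB)\cap C$ lies in the epigraph of $\max(g_{\bh_K-t},g_C)$. This function equals $g_K$ wherever $g_K=g_C$. By \eqref{graph} and Lemma \ref{var} with $\psi=-1$,
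\[
\limsup_{t\to0^+}\frac{\gamma((K+tB)\cap C)-\gamma(K)}t\le\int_{\{g_K>g_C\}}\frac{\varphi(g_K)}{a(N_K)}\,d\gamma^{n-1}.
\]
The right side equals $|S_K|=\Lambda(s)|\mu|$, because $K$ is non-degenerate. Hence $\lambda^*(\mu)|\mu|\ge\gamma(C)/\sqrt{2\pi}$, and Theorem \ref{main} gives the first assertion.

For the second, let $Y=(x_1+\dots+x_{n-1})/\sqrt{n-1}$, $\delta=n^{-1/4}$ and
\[
C=\{x:x_1,\dots,x_{n-1}\ge0,\ x_n\ge-\delta Y\}.
\]
The outer unit normal $u$ of $\{x_n+2\delta Y\ge0\}$ lies in $\Omega$. Every section of $C$ orthogonal to $u$ is a graph of slope $2\delta$ over a subset of $[0,\infty)^{n-1}$. So for every $K$,
\[
S_K(\{u\})\le2^{1-n}\sqrt{1+4\delta^2}\big/\sqrt{2\pi}.
\]
On the other hand, $2^{n-1}\gamma(C)$ is the mean of $\Phi(\delta Y)$ for independent half-normal variables $x_1,\dots,x_{n-1}$. It tends to $1$ by the law of large numbers. Hence, for any $c>1/\sqrt{2\pi}$ and large $n$, the measure $c\,\gamma(C)\delta_u$ is not attained.
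\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
For $0<\varepsilon<1$ and $i=1,2$, let $\ell_i(x)=x_i+\varepsilon\sum_{j\ne i}x_j$ and $k=|\nabla\ell_i|$. Then $u_i=-\nabla\ell_i/k\in\Omega$. For $z\in(0,\infty)^2$ put
\[
P(z)=C\cap\{\ell_1\ge z_1,\ \ell_2\ge z_2\},\qquad A_i(z)=S_p(P(z),\{u_i\}).
\]
The set $P(z)$ is non-degenerate, and its measure is concentrated on $\{u_1,u_2\}$. The number $A_i(z)$ is $(z_i/k)^{1-p}$ times the Gaussian area of $P(z)\cap\{\ell_i=z_i\}$, so it is continuous in $z$. As $\varepsilon\to0$,
\[
A_1(z)\to2^{2-n}z_1^{1-p}\varphi(z_1)(1-\Phi(z_2)),
\]
and symmetrically for $A_2$. Since $p>1$, we can fix first $\beta$, then $t_0$, and then $\varepsilon$ so small that
\[
A_2(\beta,\beta/2)>A_1(\beta,\beta/2),\qquad A_1(t_0,t_0)>(\beta/k)^{1-p}\varphi(0).
\]
On $C$ we have $\ell_2\ge\varepsilon\ell_1$. So $A_2(\beta,z_2)=0<A_1(\beta,z_2)$ for $z_2<\varepsilon\beta$. Hence there is $z_2\in(0,\beta/2)$ with $A_1(\beta,z_2)=A_2(\beta,z_2)=:A$, and
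\[
0<A\le(\beta/k)^{1-p}\varphi(0)<A_1(t_0,t_0).
\]
Since $A_1(t,t)=A_2(t,t)\to0$ as $t\to\infty$, there is $t$ with $A_1(t,t)=A$. The sets $P(\beta,z_2)$, $P(z_2,\beta)$ and $P(t,t)$ all have the measure $A(\delta_{u_1}+\delta_{u_2})$. They are distinct, because each has both facets. The first two are mirror images of each other.
\end{proof}

\section{Gaussian Minkowski problem for convex bodies}

For a convex body $K$, let $S_K=S_{\gamma^n}(K,\cdot)$ on $S^{n-1}$. This measure is not concentrated on a closed hemisphere, and it depends weakly continuously on $K$ \cite[Section 4.2]{Sbook}. For continuous $f$, the Gaussian volume of the Wulff shape of $h_K+tf$ has derivative $\int f\,dS_K$ at $t=0$. This is proved in \cite{HXZ} when $o\in\inte K$, and in \cite{KL} for arbitrary continuous densities, from which the general case follows by translation.

\begin{proof}[Proof of Theorem \ref{bodies}]
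We use the preceding arguments with $p=1$, $\Omega=\Ob=S^{n-1}$, $\bh_K=-h_K$ and $J(K)=-\int h_K\,d\mu$. The formula just quoted replaces Lemma \ref{var}. Then Lemma \ref{mink} and \eqref{contact} hold for all convex bodies, with the same proofs. The cone was otherwise used for compactness and at the ends of the curve, and we now supply these steps.

Put $\kappa=\min_{|\theta|=1}\int\max(\langle\theta,u\rangle,0)\,d\mu(u)>0$. If $x\in K$, then $h_K(u)+r(K)\ge\max(\langle x,u\rangle,0)$. Hence
\[
F_\mu(K)\le-r(K)^2/2+|\mu|\,r(K)-\kappa\max_{x\in K}|x| .
\]
By the Blaschke selection theorem, $F_\mu$ has a maximizer $K(\mu)$ among compact convex sets. It is a convex body, since its Gaussian volume is positive. The variations $h_K+tf$ give $S_K=\gamma(K)\mu$. As in Lemma \ref{max}, it is the only maximizer and the only convex body satisfying this equation.

Both $\kappa$ and $|\mu|$ are weakly continuous in $\mu$. So weak approximants of $\mu$ eventually have $\kappa>0$, and the proof of Lemma \ref{cont} shows that $K(\mu)$ is continuous in $\mu$. The proof of Theorem \ref{lc} therefore applies with $\omega=S^{n-1}$ and no localization.

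The first paragraph of the proof of Lemma \ref{curve} gives the family $K_s$ and the functions $V$ and $\Lambda$ on the open interval $I=s((0,\infty))$. As $c\to0$, we have $\Lambda=c\,v(c)\to0$. As $c\to\infty$, \eqref{opt} gives $s(c)\to\sup J$, and there are two cases.
\begin{itemize}
\item If $\int u\,d\mu(u)\ne0$, translations show that $\sup J=\infty$. Since $J\le|\mu|\,r$, we get $r(K(c\mu))\to\infty$. By \eqref{decay}, $|S_{K(c\mu)}|\to0$.
\item If $\int u\,d\mu(u)=0$, then $J$ is translation invariant, $J(K)\le-\kappa\operatorname{diam}K$, and $\sup J=0$. So $\operatorname{diam}K(c\mu)\to0$, and again $|S_{K(c\mu)}|\to0$.
\end{itemize}
Thus $\Lambda$ tends to $0$ at both ends of $I$. The proofs of Lemma \ref{key} and Theorem \ref{uni} apply without change, so $\Lambda$ is strictly unimodal. This gives the count, with $\lambda^*=\max\Lambda$.

If $\mu$ is even and $K$ is a solution, then $-K$ is a solution with the same Gaussian volume. Since $V$ is injective, $K=-K$.
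\end{proof}

\end{document}
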